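\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\avg}{\operatorname{avg}_r}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\begin{center}
{\Large\bf The dynamical critical exponent of the\\[2mm]
cluster algorithm for the XY spin chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

We prove that the multi-cluster algorithm for the XY spin chain, the lattice quantum rotor, has dynamical critical exponent $z=1/2$. On the open chain its relaxation time is exactly $2e^{\beta}/I_0(\beta)$, for any length. On the periodic chain it lies between two constant multiples of $\sqrt{\xi}$, uniformly in the length, provided that the length is at least a fixed fraction of the correlation length $\xi$. The energy relaxes on this time scale, and no observable is slower. The topological charge has no critical slowing down. At fixed physical volume, its distribution and the topological susceptibility at any vacuum angle $\theta$ can be measured with a number of updates that stays bounded in the continuum limit.

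\section{Introduction}

A Monte Carlo evaluation of a functional integral is only as good as the decorrelation of its configurations. Near the continuum limit the autocorrelation time typically grows like $\xi^z$, and $z$ determines the cost of a simulation. Cluster algorithms \cite{SW,Wolff} reduce this exponent drastically. For continuous spins, however, its values come from fits to numerical data.

The quantum rotor is the standard test case with topological sectors. Boyer, Bietenholz and Wuilloud \cite{BBW} simulated it with the multi-cluster algorithm and the meron estimator of Ref.\ \cite{merons}, on periodic chains of length $L\approx20\,\xi$. They measured $z=0.52(3)$ for the energy and saw almost no autocorrelation in the squared topological charge. Later simulations confirmed the good behaviour of the charge under cluster updates \cite{Ammon,JMS}. The distribution of cluster sizes, a static property, has since been computed analytically \cite{sizes}.

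Rigorous dynamical results exist for neighbouring problems. Swendsen--Wang dynamics is understood on Ising chains and on trees \cite{CF,Krap}. Li and Sokal \cite{LS} bounded its autocorrelation time from below by the specific heat, but the specific heat of the rotor does not diverge. For the Langevin dynamics of the XY chain, Caputo, Ott and Shapira \cite{COS} proved that the relaxation time is polynomial in $\beta$ with open boundaries and exponential with periodic ones; see also Ref.\ \cite{CS}. We know of no published determination of $z$ for the cluster dynamics of this model.

Here we prove both observations of Ref.\ \cite{BBW} on autocorrelations, and we extend the upper bound from the measured observables to all observables. The open chain is solved by a martingale decomposition, in the spirit of Ref.\ \cite{LY}. The periodic chain needs a different idea. We fold the target circle along $1,2,4,\dots$ mirror axes, and show that each doubling costs a factor $2$ in the relaxation time, up to corrections whose product converges. After about $\sqrt\xi$ axes the folded spins have a correlation length of one lattice spacing. The recursion resembles the bisection method for spin systems \cite{BCC}, applied to the target space instead of the lattice.\footnote{We also use the Brownian interpolation of lattice spins, which is known for the Villain and XY models and their clusters \cite{AHPS,DF,DL}. The term ``gallery'' is borrowed from the theory of reflection groups.}

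Section 2 fixes the model and the notation. Section 3 derives the relaxation time of the open chain and the upper bound for the periodic chain. Section 4 treats the energy, the topological charge and the $\theta$-term, and Section 5 concludes.

\section{The quantum rotor}

The spins are angles $\varphi_0,\dots,\varphi_L$, with weight
\begin{equation}
\prod_{j=1}^{L}K(\varphi_j-\varphi_{j-1}),\qquad K(x)=\frac{e^{\beta\cos x}}{I_0(\beta)} .
\end{equation}
The kernel $K$ is a probability density with respect to $dx/2\pi$. Edge $j$ joins the sites $j-1$ and $j$. On the \emph{open chain} all angles are free, and on the \emph{ring} $\varphi_L=\varphi_0$. We write $\Gamma=K(0)$, and $\lambda_q=I_{q}(\beta)/I_0(\beta)$ for the Fourier coefficients of $K$. For large $\beta$ and fixed $q$,
\begin{equation}\label{asym}
\Gamma\sim\sqrt{2\pi\beta},\qquad \lambda_q=1-\frac{q^2}{2\beta}+O(\beta^{-2}),\qquad \xi=-\frac1{\ln\lambda_1}\sim2\beta .
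\end{equation}

Fix any $\kappa\in(0,1]$. On the ring we always assume
\begin{equation}\label{regime}
\beta\ge1,\qquad L\ge\max(\kappa\beta,3).
\end{equation}
This covers the continuum limit at every fixed physical volume, and all larger volumes. Positive constants $c,C$ depend at most on $\kappa$ and may change from line to line. The symbol $\asymp$ means equality up to such factors.

An arc of $\ell$ edges of the ring has density $K^{*(L-\ell)}(\varphi_\ell-\varphi_0)/K^{*L}(0)$ relative to the open chain. The denominator is $\sum_q\lambda_q^L\ge1$. The recursion $I_{q-1}-I_{q+1}=2qI_q/\beta$ and the decrease of $I_q$ in $q$ give $\lambda_{q+1}\le\lambda_{q-1}/(1+2/\beta)$ for $q\ge1$. Hence
\begin{equation}\label{arc}
\text{this density is at most }\sum_q\lambda_q^{L-\ell}\le C\qquad\text{if }\ell\le 2L/3 .
\end{equation}
We often split the ring into the arc $A$ of the first $\lfloor L/2\rfloor$ edges and the remaining arc $B$.

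\subsection{Observables and autocorrelation times}

Let $\eta_j\in(-\pi,\pi]$ represent $\varphi_j-\varphi_{j-1}$. The energy and the geometric topological charge are
\[
H=\sum_j\beta(1-\cos\eta_j),\qquad \nu=\frac1{2\pi}\sum_j\eta_j .
\]
The transition operator $P$ of our algorithm will satisfy $0\le P\le1$ on the square integrable observables. We define
\begin{equation}
D(f)=\langle f,(1-P)f\rangle,\qquad \tau=\sup_f\frac{\Var f}{D(f)} .
\end{equation}
The \emph{relaxation time} $\tau$ is the inverse spectral gap. Every normalised autocorrelation function is at most $(1-1/\tau)^t$ after $t$ updates.

For an observable $g$, with values $g_t$ along a run in equilibrium, put
\[
\sigma^2(g)=\sum_{t\in\mathbb Z}\Cov(g_0,g_t),\qquad \tau_{\rm int}(g)=\frac{\sigma^2(g)}{2\Var g}.
\]
The average over $N$ updates has mean square error at most $\sigma^2(g)/N$. The spectral theorem and Jensen's inequality give
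\begin{equation}\label{spectral}
\frac{\Var g}{2D(g)}\le\tau_{\rm int}(g)\le\tau,\qquad
\sigma^2(g)\le2\sup_f\frac{\Cov(g,f)^2}{D(f)} .
\end{equation}

\subsection{Conditional variances}

For a $\sigma$-algebra or random variable $\cF$, let $V(f|\cF)=\E\,(f-\E[f|\cF])^2$. It decreases when $\cF$ grows. We use three standard facts.

\begin{itemize}
\item[(F1)] $V(f|\cF)$ is the minimum of $\E(f-g)^2$ over $\cF$-measurable $g$. So it changes by a bounded factor if the density of the measure does.
\item[(F2)] Let $\rho$ be the maximal correlation between functions of $\cF$ and functions of $\cF'$. Then
\[
(1-\rho)\Var f\le V(f|\cF)+V(f|\cF') .
\]
Also, $1-\rho^2$ is the infimum of $V(f|\cF)/\Var f$ over functions of $\cF'$. For a family of independent pairs, the maximal correlation is the largest of the individual ones \cite{Wits}.
\item[(F3)] Fix $s>0$. If $M$ is large and $n\ge sM^2$, a sum of $n$ independent fair bits takes each value modulo $M$ with probability between $c_s/M$ and $C_s/M$. This is the local limit theorem at $n=\lceil sM^2\rceil$; further convolutions preserve the bounds.
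\end{itemize}

\section{The multi-cluster dynamics of the XY model}

\subsection{The algorithm}

An update starts from a uniformly random angle $r$. It defines a mirror axis and the reflection $R\varphi=2r-\varphi$. Each edge is independently \emph{cut} with probability
\begin{equation}\label{cut}
\min\Big\{1,\frac{K(R\varphi_j-\varphi_{j-1})}{K(\varphi_j-\varphi_{j-1})}\Big\}
=\min\big\{1,e^{-2\beta\sin(\varphi_j-r)\sin(\varphi_{j-1}-r)}\big\} .
\end{equation}
The uncut edges form clusters, and each cluster is reflected with probability $1/2$. This is the algorithm of Ref.\ \cite{BBW}.

Let $\cC_R$ be generated by the unordered pairs $\{\varphi_j,R\varphi_j\}$ and the set of cut edges. The joint weight of spins and cuts is invariant under cluster flips, so the update resamples the spins conditionally on $\cC_R$. Therefore $0\le P\le1$, and
\begin{equation}
D(f)=\avg V(f|\cC_R),
\end{equation}
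where $\avg$ is the uniform average over $r$.

\subsection{Efficiency on the open chain}

\begin{theorem}\label{open}
On the open chain, for all $\beta\ge0$ and $L\ge1$,
\[
\tau=2\Gamma=\frac{2e^\beta}{I_0(\beta)} .
\]
In particular $\tau\sim\sqrt{4\pi\xi}$ in the continuum limit.
\end{theorem}

\begin{proof}
Fix $R$. We reveal the configuration from left to right. At site $j$ we first reveal the pair $\{\varphi_j,R\varphi_j\}$ and whether edge $j$ is cut, and then $\varphi_j$ itself. Site $0$ counts as following a cut edge, with $K$ replaced by $1$.

Let $F_j=\E[f|\varphi_0,\dots,\varphi_j]$, and display only its last argument. The martingale increment of $f$ at the second stage is
\[
Z_j=\tfrac12\,\mathbf 1_{\{j\text{ cut}\}}\,\big(F_j(\varphi_j)-F_j(R\varphi_j)\big).
\]
The $Z_j$ are orthogonal, and $\E fZ_j=\E Z_j^2$. Moreover $Z_j$ changes sign when the cluster beginning at $j$ is flipped, so $\E[Z_j|\cC_R]=0$. Bessel's inequality gives $V(f|\cC_R)\ge\sum_j\E Z_j^2$.

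When $r$ is uniform, $x'=Rx$ is uniform and independent of $x$. Thus
\begin{equation}\label{oneedge}
\avg\E Z_j^2=\frac14\,\E\iint\frac{dx\,dx'}{4\pi^2}\,\min(K,K')\,\big(F_j(x)-F_j(x')\big)^2,
\end{equation}
with $K=K(x-\varphi_{j-1})$ and $K'=K(x'-\varphi_{j-1})$. Since $\min(K,K')\ge KK'/\Gamma$, this is at least $\E(F_j-F_{j-1})^2/2\Gamma$, where $F_{-1}=\E f$. Summing over $j$ gives $D(f)\ge\Var f/2\Gamma$.

Conversely, let $f$ be the indicator of $|\eta_1|<\epsilon$, and $p=\E f$. Then $D(f)$ equals the expression (\ref{oneedge}) for $j=1$, which is $(1-p)\epsilon/2\pi$. Since $p\sim\Gamma\epsilon/\pi$, the ratio $\Var f/D(f)$ tends to $2\Gamma$ as $\epsilon\to0$.
\end{proof}

A single edge thus evolves like a lazy independence sampler, whose gap is known \cite{Liu}, and adding edges does not reduce the gap. The proof of $\tau\le2\max K$ applies to any even, positive, bounded kernel on any circle. We will need this below.

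On the ring the argument fails, because the last cluster is attached to the first spin. The next three subsections get around this.

\subsection{Closed galleries}\label{galleries}

Let $M$ be a power of $2$, and $h=\pi/M$. The $2M$ points $r+ih$ of the circle are called \emph{walls}, of type $a$ for even $i$ and type $b$ for odd $i$. They lie on $M$ axes and divide the circle into $2M$ \emph{cells}. Each cell has one wall of each type. The operations of crossing the $a$-wall and crossing the $b$-wall generate a dihedral group, which acts simply transitively on the cells.

Let $\omega=\omega_1\dots\omega_N$ be a word in the letters $a,b$. A \emph{gallery} of type $\omega$ is a sequence of cells $c_0,\dots,c_N$. At step $t$ it visits the wall of type $\omega_t$ of $c_{t-1}$, and either crosses it or stays. The gallery is specified by $c_0$ and $N$ \emph{crossing bits}. It is \emph{closed} if $c_N=c_0$, a condition on the bits alone.

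For the reflection $R$ in one of the $M$ axes, let $\cG_R$ be generated by the pairs $\{c_t,Rc_t\}$. All constants in this subsection are absolute.

\begin{lemma}\label{gallery}
For every $M$, every word $\omega$ and every function $F$ of a uniformly random closed gallery of type $\omega$,
\[
\Var F\le C_*\sum_{R}V(F|\cG_R).
\]
The sum runs over the $M$ axes, and $C_*$ is an absolute constant.
\end{lemma}

The reason is that the crossings of $a$-walls and of $b$-walls are almost independent, in spite of the closure condition.

\begin{lemma}\label{corr}
For a uniformly random closed gallery of type $(ab)^m$, and any $M\ge2$, the maximal correlation between the bits at the $a$'s and the bits at the $b$'s is at most
\[
\rho_m=\min\big\{(1-2^{-m})^{1/2},\,Cm^{-1/4}\big\}.
\]
\end{lemma}

\begin{proof}
Let $u_i$ be $(-1)$ raised to the number of crossings among the first $i$ letters $a$. Define $v_i$ likewise for $b$, with $u_0=v_0=1$. Every crossing reverses the orientation of the current cell. So the $i$-th pair of letters displaces the $a$-wall of the current cell by $u_iv_{i-1}-u_iv_i$ units, relative to the initial orientation. The gallery closes if and only if $u_mv_m=1$ and
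\[
T=\sum_{i=1}^m u_iw_i\equiv0\pmod M,\qquad w_i=\tfrac12(v_{i-1}-v_i).
\]
The parity of $T$ is that of the number of sign changes of $v$. As $M$ is even, closure forces $v_m=u_m=1$, so $u$ and $v$ are periodic.

Multiplying $u$ and $v$ by independent random signs does not change their maximal correlation. We may therefore take $(u,v)$ uniform on
\[
\mathcal S=\{T\equiv0\bmod M\}\subset\{\pm1\}^{\mathbb Z_m}\times\{\pm1\}^{\mathbb Z_m}.
\]
On this product space $T$ is always even. Summation by parts shows that $u$ and $v$ play symmetric roles.

The sequence $v\equiv1$ is compatible with every $u$, and has conditional probability at least $2^{-m}$. Doeblin's bound for the chain $u\to v\to u'$ shows that the squared maximal correlation is at most $1-2^{-m}$.

For the second bound let $m\ge2$. The index $0$ will refer to the uniform measure on the product space. Put $p=\Prob_0(\mathcal S)$ and $\delta=M^{-1}+m^{-1/2}$. Given $v$, the sum $T$ is a simple random walk with an even number $n\le m$ of steps. It vanishes with probability at least $cm^{-1/2}$. It is divisible by $M$ with probability $M^{-1}\sum_q\cos^n(2\pi q/M)\ge M^{-1}$. Hence
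\begin{equation}\label{marg}
\Prob_0(\mathcal S|v)\ge c\delta,\qquad \Prob_0(\mathcal S|u)\ge c\delta,\qquad p\ge c\delta .
\end{equation}

Consider the operator $U_\alpha$ with kernel $e^{i\alpha T(u,v)}$. Since $T$ is even, we can reduce $\alpha$ modulo $\pi$ to $|\alpha|\le\pi/2$. The kernel of $U_\alpha^*U_\alpha$ is
\[
X(v,v')=\prod_i\cos\big(\alpha(w_i-w_i')\big).
\]
Changing one of its $2m$ arguments affects two factors, each by $O(\alpha^2)$. Any other factor equals $\cos\alpha$ if exactly one of $v,v'$ changes sign at that place. These $m-2$ events are independent and have probability $1/2$. The Efron--Stein inequality \cite{ES} gives
\[
\Var_0X\le Cm\alpha^4\Big(\frac{1+\cos^2\alpha}2\Big)^{m-2}\le Cm\alpha^4e^{-cm\alpha^2}.
\]
Let $J$ project onto the constants. If $Jg=0$, then
\[
\|U_\alpha g\|_0^2=\langle g,(X-\E_0X)g\rangle_0\le(\Var_0X)^{1/2}\|g\|_0^2 ,
\]
by the Hilbert--Schmidt bound. The same holds for $U_\alpha^*$, by symmetry. Therefore
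\[
\|U_\alpha-JU_\alpha J\|\le2(\Var_0X)^{1/4}\le Cm^{-1/4}e^{-cm\alpha^2}.
\]
Averaging over $\alpha=2\pi q/M$ shows that the kernel $\mathbf 1_{\mathcal S}-p$ has operator norm $\epsilon\le Cm^{-1/4}\delta$.

Finally let $f(u)$ and $g(v)$ have mean zero on $\mathcal S$. Then $p\,|\E_0f|\le\epsilon\|f\|_0$, and likewise for $g$. It follows that
\[
|\E_0fg\mathbf 1_{\mathcal S}|\le(\epsilon+\epsilon^2/p)\,\|f\|_0\|g\|_0 .
\]
By (\ref{marg}), $\E_0f^2\mathbf 1_{\mathcal S}\ge c\delta\|f\|_0^2$, and likewise for $g$. So the correlation is at most $C(\epsilon+\epsilon^2/p)/\delta\le Cm^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gallery}]
We use induction on $M$. For $M=1$ the single $\cG_R$ is trivial, and the inequality holds with constant $1$. Let $M\ge2$, and let $2m$ be the number of letter changes in $\omega$, read cyclically.

Erasing the $b$-walls leaves a coarse system with $M/2$ axes, whose walls receive new alternating types. A cell is specified by its coarse cell and a \emph{label}, the new type of its $a$-wall. Let $\cL_a$ be generated by the labels of $c_0,\dots,c_N$. Equivalently, it is generated by the label of $c_0$ and the bits at the letters $b$.

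Given $\cL_a$, the coarse cells form a uniformly random closed gallery. Its type $\tilde\omega$ arises by deleting the $b$'s and replacing each $a$ by the current label. Labels can only change during a run of $b$'s, so $\tilde m\le m/2$.

A reflection $R$ in an $a$-axis preserves labels. So $\cG_R$ contains $\cL_a$, and given $\cL_a$ it is the corresponding $\sigma$-algebra of the coarse gallery. If $\tilde C$ is a valid constant for coarse words with $\tilde m\le m/2$, then
\[
V(F|\cL_a)\le\tilde C\sum_{R\text{ in an $a$-axis}}V(F|\cG_R).
\]
Erasing the $a$-walls instead gives $\cL_b$, and the same bound with the $b$-axes.

The two labels of $c_0$ are independent fair bits, independent of all crossing bits. If $m=0$, then $\cL_a$ and $\cL_b$ are independent. If $m\ge1$, closure is invariant under cyclic shifts of the word, and depends only on the parity of the bits in each run of equal letters. By (F2) and Lemma \ref{corr}, the maximal correlation of $\cL_a$ and $\cL_b$ is then at most $\rho_m$. With $\rho_0=0$, (F2) gives in both cases
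\[
\Var F\le\frac{\tilde C}{1-\rho_m}\sum_RV(F|\cG_R).
\]
At each level $m$ is at least halved. The accumulated factor is therefore at most
\[
C_*=\prod_{i\ge0}\Big(1-\sup_{m\ge2^i}\rho_m\Big)^{-1},
\]
which is finite by Lemma \ref{corr}.
\end{proof}

\subsection{Folding the ring}

Hartman and Watson \cite{HW} proved that for each $\beta>0$ there is a random time $t>0$ with $\E e^{-q^2t/2}=I_{|q|}(\beta)/I_0(\beta)$ for all integers $q$. So $K$ is the law of a Brownian motion on the circle at an independent time $t$. We fill each edge with such a time and path, conditioned on its two spins. Given the spins, the edges are independent.

The \emph{folded position} $y\in[0,h]$ of a point is its distance from the $a$-wall of its cell. Let $\cY_M$ be generated by the folded paths on all edges, together with their durations. At fixed $r$ we have $\cY_{2M}\subset\cY_M$.

On each edge record the first wall that the path hits, then the next different wall, and so on. Their types form a finite word, which is determined by the folded path. The initial cell, the cells traversed between recorded hits and the final cell form a gallery of this type.

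Reflect an unconditioned path in the wall of a recorded hit, from that time onwards. This preserves its law and its folded version, and it switches exactly one crossing bit. So, given the folded path, the bits are independent and fair. The ring imposes $y_L=y_0$ and the closure of the concatenated gallery. Hence, \emph{given $\cY_M$, this gallery is uniform among the closed galleries of its type.}

Let $R$ be the reflection in one of the $M$ axes. By the reflection principle, the path on edge $j$ meets this axis with conditional probability (\ref{cut}). We can therefore take these edges as the cut ones. They are the edges whose gallery visits a wall on the axis, so $\cC_R$ is contained in the $\sigma$-algebra generated by $\cY_M$ and $\cG_R$. Lemma \ref{gallery}, applied conditionally on $\cY_M$, yields $V(f|\cY_M)\le C_*\sum_RV(f|\cC_R)$ for every function $f$ of the spins. Averaging over $r$ gives the central estimate
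\begin{equation}\label{fold}
\avg V(f|\cY_M)\le C_*\,M\,D(f)\qquad(M=1,2,4,\dots).
\end{equation}

\subsection{Efficiency on the ring}

\begin{theorem}\label{ring}
On the ring, under the condition (\ref{regime}), $\tau\le C\sqrt\beta$.
\end{theorem}

\begin{proof}
For bounded $\beta$ we compare with the open chain obtained by deleting edge $L$. The ring measure is at most $\Gamma$ times the open one. On the event that edge $L$ is cut, the joint weight of spins and cuts is at least $e^{-2\beta}$ times the open one. Theorem \ref{open} gives $\tau\le2\Gamma^2e^{2\beta}$.

From now on $\beta$ is large, depending on $\kappa$. Take $M=M_*$, the power of $2$ in $[4\Gamma,8\Gamma)$. Then $\beta h^2\asymp1$ and $L\ge cM^2$. Let $y$ be the list of folded spins, which depends on $r$. We will prove
\begin{equation}\label{two}
V(f|y)\le C\,V(f|\cY_M),\qquad \Var f\le C\avg V(f|y).
\end{equation}
Together with (\ref{fold}), these give the theorem.

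\medskip\noindent\emph{Step 1: open arcs.}
Consider one open edge, with its initial spin and its final folded position fixed. Call the initial cell $0$. Let $\mu(x)$ be the law of the final cell, and $\omega$ the word. For $x\ne0$, let $x^-$ be the next cell along the shorter arc from the end point in $x$ to the initial spin. This arranges the cells in two branches rooted at $0$.

Every gallery from $0$ to $x$ visits the axis between $x$ and $x^-$. Switching the bit of its first visit turns it, injectively, into a gallery ending at $x^-$. Hence $\mu(x|\omega)\le\mu(x^-|\omega)$. We insert the conditional mean of $F$ in each difference below, and use that a cell has at most two successors. This gives
\[
\sum_{x\ne0}\mu(x)\big(F(x)-F(x^-)\big)^2\le6\,V(F|\omega).
\]

For $0\le\eta\le\eta+s\le\pi$ we have $\cos\eta-\cos(\eta+s)\ge1-\cos s$. If $z_d$ lies $d\ge1$ steps beyond $z_0=z\ne0$ on a branch, their end points differ by $s\ge(d-1)h$. So $\mu(z_d)\le\mu(z)e^{-c(d-1)^2}$. The Cauchy--Schwarz inequality along the branches gives
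\begin{align*}
\Var F&\le\sum_x\mu(x)\big(F(x)-F(0)\big)^2\\
&\le2\sum_{z\ne0}\big(F(z)-F(z^-)\big)^2\sum_{d\ge0}(1+d)^2\mu(z_d)\le C\,V(F|\omega).
\end{align*}

On an open arc with given folded spins, each edge carries a word and a relative cell, that is, the group element leading from its initial cell to its final cell. These pairs are independent of each other and of the first cell. By (F2), every function $F$ of the spins of the arc satisfies
\begin{equation}\label{words}
\Var(F|y)\le C\,\E\big[\Var(F|y,\text{words})\,\big|\,y\big].
\end{equation}

\medskip\noindent\emph{Step 2: the first inequality in (\ref{two}).}
Fix $r$, and condition on $y$ throughout this step. Let $Q$ be the law of the open chain with these folded spins. The ring law is $Q$ conditioned on closure. Let $\omega_A,\omega_B$ be the lists of words on the two arcs, and put
\[
u=\E[f|\cY_M]=\E[f|\omega_A,\omega_B],\qquad \epsilon=\|f-u\| .
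\]

Call an edge \emph{long} if its word has at least two letters. Given any spins, each edge is long with probability at least some $p_0>0$. To see this, consider the initial cell together with its two neighbours. If the final spin lies outside these three cells, the edge is certainly long. Otherwise the path meets the axis through one of their outer walls with probability at least $e^{-18\beta h^2}$, by (\ref{cut}), and then the edge is long as well.

Let $G_A$ be the event that $A$ contains at least $p_0L/6$ long edges. Define $G_B$ likewise, and let $G=G_A\cap G_B$. Since $L$ is large, Chebyshev's inequality gives
\begin{equation}\label{good}
\Prob(G|\varphi)\ge\tfrac12\qquad\text{for all spin configurations }\varphi .
\end{equation}

On $G_B$ the concatenated word of $B$ has at least $cM^2$ runs. Under $Q$, the walls visited in successive runs perform a simple random walk, and the final cell is on either side of the last wall with probability $1/2$. By (F3), the relative cell across $B$ takes each value with probability $\asymp1/M$. So the closure condition is absorbed by $B$, in the following two senses.
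\begin{itemize}
\item[(i)] Given $\omega_B\in G_B$, the ring law of the spins and words on $A$ is within constant factors of their law under $Q$.
\item[(ii)] Given $G$, the ring law of $(\omega_A,\omega_B)$ is within constant factors of a product measure.
\end{itemize}

Let $f_A=\E[f|\varphi_A,\omega_B]$, where $\varphi_A$ denotes the spins on $A$. Conditioning on $\omega_A$ as well changes nothing, since the law of $\omega_A$ depends only on $\varphi_A$. Hence $\|f-f_A\|\le\epsilon$ and $\|f_A-u\|\le\epsilon$. For $\omega_B\in G_B$, the statements (i), (F1) and (\ref{words}) give
\[
\Var(f_A|\omega_B)\le C\,\E\big[(f_A-u)^2\big|\omega_B\big].
\]
With $v_B=\E[f|\omega_B]$ we obtain $\|(f-v_B)\mathbf 1_{G_B}\|\le C\epsilon$. The same holds with $A$ and $B$ exchanged, so $\|(v_A-v_B)\mathbf 1_G\|\le C\epsilon$.

For independent variables, $\E(v_A-v_B)^2\ge\Var v_A$. By (ii) there is therefore a number $\bar v$ with $\|(v_A-\bar v)\mathbf 1_G\|\le C\epsilon$, and then $\|(f-\bar v)\mathbf 1_G\|\le C\epsilon$. As $f$ depends only on the spins, (\ref{good}) implies $\|f-\bar v\|\le C\epsilon$. Squaring and averaging over $y$ proves the first inequality.

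\medskip\noindent\emph{Step 3: the second inequality in (\ref{two}).}
Let $\psi_j=\varphi_j\bmod2h$. These are spins on a small circle, and they do not depend on $r$. The wrapped kernel
\[
\bar K(x)=\frac1M\sum_{l=0}^{M-1}K(x+2hl)
\]
is a Riemann sum for a function of total variation at most $2\Gamma$. So $|\bar K-1|\le2\Gamma/M\le1/2$.

Let $x_j\in[-2h,0)$ represent $\psi_j-\psi_{j-1}$. The density of $\psi$ is proportional to
\[
\prod_{j=1}^L\bar K(x_j)\;\times\;\Prob\Big(\sum_jl_j\equiv-\sum_j\frac{x_j}{2h}\bmod M\Big),
\]
where the $l_j\in\mathbb Z_M$ are independent, with weights proportional to $K(x_j+2hl_j)$.

The values $0$ and $1$ each have probability at least $2K(2h)/3M\ge c$. So each $l_j$ can be generated as a mixture in which, with a fixed positive probability, it is a fair bit. Outside an event of probability $C/L\le C/M$, at least $cL$ of the $l_j$ are generated in this way. By (F3), the probability in the last display is $\asymp1/M$, uniformly in $\psi$. We may also drop the bounded factor $\bar K(x_L)$. Thus the law of $\psi$ is within constant factors of an \emph{open} chain with kernel $\bar K\le3/2$.

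On the small circle, $y_j$ labels the pair $\{\psi_j,2r-\psi_j\}$. The proof of Theorem \ref{open} and (F1) therefore give $\Var g\le C\avg V(g|y)$ for $g=\E[f|\psi]$. The identities
\[
\Var f=V(f|\psi)+\Var g,\qquad V(f|y)=V(f|\psi)+V(g|y)
\]
complete the proof.
\end{proof}

\section{Results for the observables}

\subsection{Energy $H$}

\begin{theorem}\label{energy}
On the ring, under the condition (\ref{regime}),
\[
c\sqrt\beta\le\tau_{\rm int}(H)\le\tau\le C\sqrt\beta .
\]
\end{theorem}

\begin{proof}
Only the first inequality remains. As in Ref.\ \cite{LS}, we bound the change of the energy in one update.

Cluster flips affect only the cut edges. Given $\cC_R$, the energy is a constant plus $\sum_{j\text{ cut}}J_js_j$. Here $J_j$ is half the difference between the two possible energies of edge $j$, and $s_j$ is the product of the signs of the adjacent clusters. With three or more cuts the $s_j$ are pairwise independent. So in all cases the conditional variance is at most $2\sum_{j\text{ cut}}J_j^2$.

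Write $e(x)=\beta(1-\cos x)$ and $\hat e=\max\{e(x),e(x')\}$. By (\ref{arc}) and (\ref{cut}),
\[
D(H)\le CL\iint dx\,dx'\;\Gamma e^{-\hat e}\,\hat e^{\,2}\le\frac{CL\Gamma}{\beta}\le\frac{CL}{\sqrt\beta}.
\]

To bound $\Var H$ from below, we condition on all spins except $\lfloor L/2\rfloor$ non-adjacent ones. Each free spin $\varphi_j$ contributes the variance of $b\cos x$ under the weight $e^{b\cos x}$, where $b=2\beta|\cos((\varphi_{j+1}-\varphi_{j-1})/2)|$. This variance is positive and continuous in $b>0$, and tends to $1/2$ at infinity. It is thus at least $c$ for $b\ge1$.

Positivity of the $\lambda_q$ gives $\E\cos(\varphi_{j+1}-\varphi_{j-1})\ge0$. So this cosine is at least $-1/2$, and hence $b\ge\beta\ge1$, with probability at least $1/3$. It follows that $\Var H\ge cL$, and (\ref{spectral}) gives the claim.
\end{proof}

By Jensen's inequality, the normalised autocorrelation function of $H$ is at least $(1-D(H)/\Var H)^t$. So its exponential autocorrelation time, the quantity fitted in Ref.\ \cite{BBW}, is also of order $\sqrt\beta$ for large $\beta$. The exact exponent behind the measured value $0.52(3)$ is $1/2$.

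\subsection{Topological charge $\nu$}

The estimate (\ref{fold}) holds at every scale $M$, and the charge is essentially determined at coarse scales. It therefore decorrelates much faster than the energy.

\begin{theorem}\label{charge}
On the ring, assume (\ref{regime}) and $L\le\beta/\kappa$. For every function $g$ on the integers,
\[
\sigma\big(g(\nu)\big)\le C\sum_{k\in\mathbb Z}|g(k)|\,e^{-c|k|},
\]
uniformly in $\beta$. In particular $\sigma(\nu^2)\le C$.
\end{theorem}

\begin{proof}
Let $p_k=\Prob(\nu=k)$. On an open chain the $\eta_j$ are independent, with $\E e^{\pm\eta_j}\le1+C/\beta$. Applying (\ref{arc}) to $A$ and $B$ gives $p_k\le Ce^{-c|k|}$.

Put $g_M=\Prob(\nu=k|\cY_M)-p_k$. We claim that
\begin{equation}\label{claim}
\|g_M\|\le C/M\qquad\text{for }M\le M_* ,
\end{equation}
uniformly in $k$ and $r$, and we first deduce the theorem from it.

Also $\|g_M\|\le p_k^{1/2}$, so $\|g_M\|\le CM^{-3/4}p_k^{1/8}$. This bound holds for $g_{1/2}:=\mathbf 1_{\nu=k}-p_k$ too. Since the $\cY_M$ are nested, $g_{M/2}-g_M$ is orthogonal to all functions of $\cY_M$, and its norm is at most $\|g_{M/2}\|$. Summing over powers of $2$,
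\[
|\Cov(\mathbf 1_{\nu=k},f)|\le\sum_{M=1}^{M_*}\|g_{M/2}\|\,V(f|\cY_M)^{1/2}+\|g_{M_*}\|\,(\Var f)^{1/2}.
\]
We average over $r$ and use (\ref{fold}) and Theorem \ref{ring}. The result is
\[
|\Cov(\mathbf 1_{\nu=k},f)|\le Cp_k^{1/8}\sum_MM^{-1/4}\,D(f)^{1/2}\le Cp_k^{1/8}D(f)^{1/2}.
\]
Summation over $k$ and (\ref{spectral}) give the theorem.

It remains to prove (\ref{claim}). We may assume that $M$ is large. Note that $1/\beta\le Ch^2$, because $M\le M_*$.

\medskip\noindent\emph{The Brownian charge.}
Let $\nu'$ be the winding number of the Brownian loop. It equals $\nu$ unless the path on some edge reaches the antipode of its starting point. On an open edge, the reflection principle bounds the probability of this by $2\Prob(|\eta_j|\ge\pi/2)\le\Gamma e^{-\beta}$. By (\ref{arc}),
\[
\Prob(\nu\ne\nu')\le CL\Gamma e^{-\beta}\le Ch^2 .
\]
So it suffices to treat $\nu'$.

Let $n$ be the even number of cyclic letter changes in the concatenated word. Given $\cY_M$, the walls visited in successive runs form an $n$-step simple random walk, conditioned to have a displacement divisible by $2M$. This displacement is $2M\nu'$. Hence
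\[
\E[e^{i\theta\nu'}|\cY_M]=\Phi_\theta(n):=\frac{S_\theta(n)}{S_0(n)},\qquad
S_\theta(n)=\sum_{q=0}^{2M-1}\Big|\cos\frac{2\pi q+\theta}{2M}\Big|^n .
\]
Put $n_0=L/(\beta h^2)\asymp M^2$. For real $n\ge n_0/2$ we have $S_0\ge1$ and $S_\theta\le C$, and also $|\partial_nS_\theta(n)|\le CS_\theta(n/2)/n\le C/n_0$. Since $|\Phi_\theta|\le1$ at even integers, every even $n\ge0$ satisfies
\begin{equation}\label{lip}
|\Phi_\theta(n)-\Phi_\theta(n_0)|\le C\min\Big\{1,\frac{|n-n_0|}{n_0}\Big\}\le C\big|e^{-h^2n/2}-e^{-L/2\beta}\big| .
\end{equation}

\medskip\noindent\emph{Concentration of $n$.}
Consider an open arc of $\ell\le L$ edges whose word has $n'$ runs. If $n'\ge1$, its angular displacement is $\delta_1+hW\pm\delta_2$, with $|\delta_1|,|\delta_2|\le h$. Given the folded path and the first cell, $\delta_1$ and $\delta_2$ are fixed, $W$ is a simple random walk of $n'-1$ steps, and the sign is fair and independent.

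For $q=1,2$, the conditional mean of $\cos q(\varphi_\ell-\varphi_0)$ is therefore
\[
\cos(q\delta_1)\cos^{n'-1}(qh)\cos(q\delta_2)=e^{-q^2h^2n'/2}+O(h^2),
\]
uniformly in $n'$. The expression on the right is also valid for $n'=0$. The unconditional mean is $\lambda_q^\ell=e^{-q^2\ell/2\beta}+O(1/\beta)$, by (\ref{asym}).

Put $X=e^{-h^2n'/2}$ and $x=e^{-\ell/2\beta}\ge c$. We have shown that $\E X=x+O(h^2)$ and $\E X^4=x^4+O(h^2)$. The inequality
\[
X^4-4x^3X+3x^4\ge3x^2(X-x)^2
\]
now gives $\|X-x\|\le Ch$.

By (\ref{arc}), this bound also holds for the arcs $A$ and $B$ of the ring. Their numbers of runs add up to $n+O(1)$. So the right-hand side of (\ref{lip}) has norm at most $Ch$, and
\begin{equation}\label{char}
\big\|\E[e^{i\theta\nu'}|\cY_M]-\Phi_\theta(n_0)\big\|\le Ch\qquad\text{for all }\theta .
\end{equation}
Fourier inversion in $\theta$ yields (\ref{claim}).
\end{proof}

At fixed $L/\xi$ the distribution of $\nu$ tends to the discrete Gaussian of the continuum rotor. The variance of $\nu^2$ thus has a positive limit, and $\tau_{\rm int}(\nu^2)$ stays bounded.

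\subsection{The $\theta$-term}

Reweighting expresses $L\chi_t(\theta)=\langle\nu^2\rangle_\theta-\langle\nu\rangle_\theta^2$ through three averages at $\theta=0$, namely those of
\[
\cos\theta\nu,\qquad \nu\sin\theta\nu,\qquad \nu^2\cos\theta\nu .
\]
Under the assumptions of Theorem \ref{charge}, all three are bounded, and their statistical errors after $N$ updates are at most $C/\sqrt N$.

The denominator is the first average, $Z(\theta)/Z(0)$. By (\ref{char}) with $M=M_*$, it equals $\Phi_\theta(n_0)+O(\beta^{-1/2})$. For $|\theta|\le\pi$, the term $q=0$ of $S_\theta$ shows that $\Phi_\theta(n_0)\ge c$. Hence, for large $\beta$, a run of $C/\epsilon^2$ updates in equilibrium determines $L\chi_t(\theta)$ to a small accuracy $\epsilon$, with probability at least $0.9$. This number is independent of the lattice spacing and of $\theta\in[0,\pi]$.

The same bound holds for the improved meron estimators, which replace an observable $g$ by $\E[g|\cC_R]$. Their autocovariance at time $t$ is that of $g$ at time $t+1$, a general property of such estimators \cite{LWK}. It is no larger, because $0\le P\le1$.

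\section{Conclusions and outlook}

The multi-cluster algorithm for the XY chain has $z=1/2$, with open and with periodic boundaries, and without logarithmic corrections. The slowing down that remains is a short-distance effect. An update changes the energy of an edge only if it cuts that edge, which happens with probability of order $\xi^{-1/2}$. Theorem \ref{ring} shows that nothing slower is hidden in the periodic chain, although local dynamics can take exponentially long to change its winding number.

Our results concern autocorrelations in equilibrium, and we have not derived the thermalisation time from a cold start. The constants for the ring are not optimised. Those in Section 4.3 depend on $L/\xi$, so they do not remove the sign problem in the limit of infinite physical volume.

The folding argument relies on the ordering of wall visits along a one-dimensional path. Its first step, the conditional independence of the sign variables for two perpendicular axes, is available on any graph. Whether finer foldings can give sharp exponents in higher dimensions is an open question.

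\end{document}
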